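\documentclass[reqno]{amsart}
\usepackage{mathtools,amssymb,enumitem,esint,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Id}{\mathrm{Id}}
\setlist[enumerate]{label=\textnormal{(\roman*)}}
\allowdisplaybreaks

\begin{document}

\title[Stokes equations beyond Dini mean oscillation]{Sharp conditions for spatial $C^1$ and $C^2$ estimates for nonstationary Stokes equations beyond Dini mean oscillation}
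\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove interior spatial $C^1$ and $C^2$ estimates for nonstationary Stokes systems, in divergence and nondivergence form, whose viscosity tensor is measurable in time. Dong and Kwon obtained such estimates under $L_2$-Dini mean oscillation. We show that $L_1$-Dini mean oscillation suffices. More generally, it suffices that the mean oscillation be square-Dini and that the differences of averages over neighboring balls be Dini. Neither condition can be dropped. Finally, for a slowly varying function $\sigma$, the estimates hold for all coefficients whose averages over neighboring balls of radius $r$ differ by at most $\sigma(r)$ if and only if $\int_0^1(\sigma+\sigma^2\log\frac1r)\frac{dr}{r}<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and $Q_1=(-1,0)\times B_1\subset\R^{d+1}$. We study the velocity $u$ in the nonstationary Stokes system in divergence form,
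\begin{equation}\label{eq:div}
\partial_tu-\Div(ADu)+\nabla\pi=\Div F,\qquad \Div u=g\quad\text{in }Q_1,
\end{equation}
and in nondivergence form,
\begin{equation}\label{eq:nondiv}
\partial_tu-AD^2u+\nabla\pi=F,\qquad \Div u=g\quad\text{in }Q_1.
\end{equation}
With summation over repeated indices, the $k$th components of the viscous terms are $D_i(A^{ij}_{kl}D_ju^l)$ and $A^{ij}_{kl}D_{ij}u^l$. The datum $F$ is a matrix in \eqref{eq:div} and a vector in \eqref{eq:nondiv}. The real tensor $A=A(t,x)$ is measurable, and for some $\nu\in(0,1)$,
\begin{equation}\label{eq:ell}
|A^{ij}_{kl}|\le\nu^{-1},\qquad A^{ij}_{kl}\xi_i\xi_j\theta^k\theta^l\ge\nu|\xi|^2|\theta|^2\quad\text{whenever }\xi\cdot\theta=0.
\end{equation}
This includes the uncoupled case and the Newtonian stress $\mu(Du+Du^{\mathsf T})$, namely
\begin{equation}\label{eq:special}
A^{ij}_{kl}=a^{ij}\delta_{kl}\qquad\text{and}\qquad A^{ij}_{kl}=\mu(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{jk}).
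\end{equation}
We ask how rough $A$ may be if $Du$, respectively $D^2u$, is to be bounded and continuous in $x$.

We first recall what is known for equations without pressure. Continuity of the coefficients is not enough, as shown by Jin, Maz'ya, and Van Schaftingen \cite{JMV} and by Escauriaza and Montaner \cite{EM}. Answering a question of Li \cite{Li}, Dong and Kim \cite{DKi} proved $C^1$ and $C^2$ estimates for elliptic equations with coefficients of $L_1$-Dini mean oscillation. The parabolic case is due to Dong, Escauriaza, and Kim \cite{DEK}. Below the Dini threshold, Nguyen \cite{Ng} obtained BMO bounds for the gradient. Maz'ya and McOwen \cite{MM1,MM2} studied elliptic equations near a single point of square-Dini continuity, and obtained differentiability there from stability properties of an associated dynamical system. A related pointwise criterion for quasiconformal maps is due to Gutlyanskii and Martio \cite{GM}.

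For the stationary Stokes system, Choi and Dong \cite{CD} proved gradient estimates under $L_1$-Dini mean oscillation. The nonstationary system has no local smoothing in time, because of Serrin's solutions $u=c(t)\nabla h(x)$ with $h$ harmonic \cite{Se}. Spatial Schauder estimates were nevertheless proved by R.~Dong and Li \cite{DL} and by R.~Dong, Li, and Wang \cite{DLW}. The closest work to ours, and the strongest result we know, is that of H.~Dong and Kwon \cite{DKw}. For $A^{ij}_{kl}=a^{ij}\delta_{kl}$, they proved spatial $C^1$ and $C^2$ estimates for solutions in $L_2$-based classes, when the coefficients and data have $L_2$-Dini mean oscillation in $x$.

We improve these theorems in three steps.
\begin{enumerate}
\item We replace $L_2$ by $L_1$ in the mean oscillation, in the class of solutions, and in the norms on the right-hand side. We also allow every tensor satisfying \eqref{eq:ell}.
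\item We go below Dini mean oscillation. The Dini condition is needed only for the \emph{oscillation of means} $|\fint_{B_r(x)}A-\fint_{B_r(y)}A|$, $|x-y|\le r$, in which the absolute value is outside the integrals. The mean oscillation need only be square-Dini. We have not seen this criterion even for scalar elliptic equations.
\item We show that the square-Dini condition is optimal, and we determine exactly which slowly varying bounds on the oscillation of means imply regularity.
\end{enumerate}

\subsubsection*{Outline of the proofs}
The proofs in \cite{DKw,DL,DLW} use a parabolic equation for the vorticity, which is not available for a general tensor. We use the Littlewood--Paley decomposition instead, in the spirit of the paradifferential calculus \cite{BCD,Bo}.

Let $Z$ stand for $Du$ or $D^2u$. To estimate the part of $Z$ with frequency $1/r$ at a point, we freeze $A$ at its spatial average $\bar A(t)$ over the ball of radius $r$ about that point. At this frequency the solution operator has a bounded and integrable kernel. Hence the error $(A-\bar A)Z$ is controlled by the $L_1$ mean oscillation of $A$, and the weak type estimates of \cite{DEK,DKi} are not needed. To go further we write
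\[
(A-\bar A)Z=(A-\bar A)\bar Z+(A-\bar A)(Z-\bar Z).
\]
The kernel has mean zero, so the first term contributes only the oscillation of means. The second term is quadratic in the mean oscillations. Our counterexamples show that this quadratic effect does occur.

\subsubsection*{Organization}
Section \ref{sec:main} states the results, and Section \ref{sec:prelim} collects cutoff and kernel estimates. The dyadic estimate is proved in Section \ref{sec:dyadic} and localized in Section \ref{sec:local}. Sections \ref{sec:proof} and \ref{sec:sharp} prove the regularity theorems and their sharpness. The appendices contain the solvability and approximation arguments.

\section{Notation and main results}\label{sec:main}

\subsection{Notation}
For $X=(t,x)$, let $Q_r(X)=(t-r^2,t)\times B_r(x)$, $Q_r=Q_r(0)$, and $[f]_{x,r}(t)=\fint_{B_r(x)}f(t,y)\,dy$. In mixed spaces such as $L_\infty L_1$, the first exponent refers to time. We set $\R^d_T=(-\infty,T)\times\R^d$, and $a\lesssim b$ means $a\le Nb$. The symbol $D$, Fourier multipliers, and mollifications $f^\varepsilon$ act in $x$ only. The Leray projection $\PP$ has symbol $\Pi(\xi)=\Id-\xi\otimes\xi/|\xi|^2$.

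We put $m=1$ for \eqref{eq:div} and $m=2$ for \eqref{eq:nondiv}, so that both momentum equations read
\[
\partial_tu+\nabla\pi=\Div^{2-m}(AD^mu+F).
\]
For adjoint problems we also allow $m=0$, with $(\Div^2(Au))^k=D_{ij}(A^{ij}_{kl}u^l)$.

Let $r_j=2^{-j}$. Fix $\chi\in C_0^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. Fix a smooth $\psi$ supported in $\{1/4\le|\xi|\le4\}$ and equal to $1$ on $\{1/3\le|\xi|\le3\}$. Let $S_j$ and $\tilde P_j$ have symbols $\chi(r_j\xi)$ and $\psi(r_j\xi)$, and let $P_j=S_j-S_{j-1}$. Thus $P_j=\tilde P_jP_j$. Homogeneous symbols are always smooth away from the origin. If $q$ is homogeneous of degree $k$, the kernel of $q(D)\tilde P_j$ has $L_1$ norm at most $Nr_j^{-k}$. We use this fact, and the bound $\|P_jf\|_\infty\lesssim r_j^k\|D^kf\|_\infty$, without comment.

For $f$ on $\R^d_T$, $T\le\infty$, and $p\in\{1,2\}$, define
\[
\langle f\rangle_j=\sup\fint_{Q_{r_j}(X)}|f|,\qquad b_j(f)=\langle P_jf\rangle_j,\qquad o_{p,j}(f)=\sup\Big(\fint_{Q_{r_j}(X)}|f-[f]_{x,r_j}|^p\Big)^{1/p}.
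\]
The suprema are over all $Q_{r_j}(X)\subset\R^d_T$. These seminorms are invariant under spatial translations, so mollification does not increase them.

\subsection{Main results}
We call $\rho\ge0$ a \emph{Dini function} if $I(\rho):=\int_0^1\rho(r)\,dr/r<\infty$. Monotonicity is not assumed.

\begin{definition}
Let $f\in L_1(Q_2)$ and $0<r\le1$. The \emph{mean oscillation} of $f$ is
\[
\rho_{f,p}(r)=\sup_{X\in Q_1}\Big(\fint_{Q_r(X)}|f-[f]_{x,r}|^p\Big)^{1/p}.
\]
Its \emph{oscillation of means}, in cylinders and in balls respectively, is
\[
\sigma_f(r)=\sup_{-1<t_0\le0}\,\sup_{x,y}\fint_{t_0-r^2}^{t_0}\big|[f]_{x,r}-[f]_{y,r}\big|\,dt,\qquad
\hat\sigma_f(r)=\esssup_{-1<t<0}\,\sup_{x,y}\big|[f]_{x,r}-[f]_{y,r}\big|,
\]
where $x,y\in B_1$ and $|x-y|\le r$.
\end{definition}

Comparing both averages with the average over $B_{r/2}((x+y)/2)$ gives the first of the elementary inequalities
\begin{equation}\label{eq:compare}
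\sigma_f\le2^{d+1}\rho_{f,1},\qquad \rho_{f,1}\le\rho_{f,2},\qquad \rho_{f,2}^2\le2\|f\|_{L_\infty(Q_2)}\rho_{f,1}.
\end{equation}

\begin{definition}
A \emph{solution} of \eqref{eq:div} or \eqref{eq:nondiv} is a field $u\in L_\infty L_1(Q_1)$ such that $D^mu\in L_1(Q_1)$, $\Div u=g$, and
\[
-\int_{Q_1}u\cdot\partial_t\varphi=(-1)^m\int_{Q_1}(AD^mu+F)\cdot D^{2-m}\varphi
\]
for all divergence free $\varphi\in C_0^\infty(Q_1)$.
\end{definition}

This includes the weak and strong solutions in the main theorems of \cite{DKw}. In the next two theorems we assume that
\begin{equation}\label{eq:data}
F\in L_1(Q_2),\qquad g=\Delta\phi\ \text{ in }Q_1,\qquad \phi\in L_\infty W^{m+1}_\infty(Q_2).
\end{equation}
We write $\Phi=D^m\nabla\phi$ and impose one of the following hypotheses.
\begin{itemize}
\item[(H1)] $\rho_{A,1}$, $\sigma_F$, and $\sigma_\Phi$ are Dini functions.
\item[(H2)] $\sigma_f$ and $\rho_{f,2}^2$ are Dini functions for each of $f=A,F,\Phi$.
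\end{itemize}
By \eqref{eq:compare}, (H2) asks less of the coefficients, while (H1) asks less of the data. Under (H1), set
\begin{align*}
K&=\|u\|_{L_\infty L_1(Q_1)}+\|F\|_{L_1(Q_1)}+\|\phi\|_{L_\infty W^{m+1}_\infty(Q_2)}+I(\sigma_F+\sigma_\Phi),\\
\Theta&=K(r+\rho_{A,1})+\sigma_F+\sigma_\Phi.
\end{align*}
Under (H2), add $I(\rho_{F,2}^2+\rho_{\Phi,2}^2)^{1/2}$ to $K$ and, leaving aside the trivial case $K=0$, set
\[
\Theta=K(r+\sigma_A+\rho_{A,2}^2)+\sigma_F+\sigma_\Phi+K^{-1}(\rho_{F,2}^2+\rho_{\Phi,2}^2).
\]
In both cases $\Theta$ is a Dini function. Hence, for $\beta\in(0,1)$,
\[
\Omega_\beta(h):=\int_0^1\min\{1,(h/r)^\beta\}\,\Theta(r)\,\frac{dr}{r}\to0\quad\text{as }h\to0.
\]

\begin{theorem}\label{thm:A}
Let $m=1$. Assume \eqref{eq:ell}, \eqref{eq:data}, and either \textnormal{(H1)} or \textnormal{(H2)}. Then every solution of \eqref{eq:div} satisfies
\[
\|Du\|_{L_\infty(Q_{1/2})}\le NK,\qquad |(Du-\Phi)(t,x)-(Du-\Phi)(t,y)|\le N\Omega_\beta(|x-y|)
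\]
for a.e. $t\in(-1/4,0)$ and all $x,y\in B_{1/2}$. The constant $N$ depends only on $d$, $\nu$, $\beta$, and the moduli of $A$ in the hypothesis.
\end{theorem}

\begin{theorem}\label{thm:B}
Let $m=2$. Assume \eqref{eq:ell}, \eqref{eq:data}, and either \textnormal{(H1)} or \textnormal{(H2)}. Then every solution of \eqref{eq:nondiv} satisfies
\[
\|D^2u\|_{L_\infty(Q_{1/2})}\le NK,\qquad |(D^2u-\Phi)(t,x)-(D^2u-\Phi)(t,y)|\le N\Omega_\beta(|x-y|),
\]
with $t,x,y$, and $N$ as in Theorem \ref{thm:A}.
\end{theorem}

The hypothesis can also be placed directly on $g$.

\begin{corollary}\label{cor}
Let $m\in\{1,2\}$, $F\in L_1(Q_2)$, and $g\in L_\infty W_1^{m-1}(Q_1)$. Assume \eqref{eq:ell} and that $\rho_{A,1}$, $\sigma_F$, and $\hat\sigma_{D^{m-1}g}$ are Dini functions. Then the two estimates above hold with $D^mu$ in place of $D^mu-\Phi$, and with
\begin{align*}
K&=\|u\|_{L_\infty L_1(Q_1)}+\|F\|_{L_1(Q_1)}+\|g\|_{L_\infty W^{m-1}_1(Q_1)}+I(\sigma_F+\hat\sigma_{D^{m-1}g}),\\
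\Theta&=K(r+\rho_{A,1})+\sigma_F+\hat\sigma_{D^{m-1}g}.
\end{align*}
\end{corollary}

We turn to sharpness. Given $m$, call a tensor $A$ satisfying \eqref{eq:ell} for some $\nu$ \emph{regular} if $D^mu\in L_\infty(Q_{1/2})$ for every solution with $F=0$ and $g=0$. Call $\sigma:(0,1]\to(0,1]$ \emph{slowly varying} if, for some $\kappa\in(0,1)$,
\[
\sigma(r)\le\max\{r/s,s/r\}^\kappa\sigma(s)\quad\text{for all }r,s\in(0,1].
\]
Consider the condition
\begin{equation}\label{eq:criterion}
\int_0^1\Big(\sigma(r)+\sigma(r)^2\log\frac1r\Big)\frac{dr}{r}<\infty.
\end{equation}

\begin{theorem}\label{thm:C}
Let $d\ge2$ and $m\in\{1,2\}$.
\begin{enumerate}
\item If $\sigma=\hat\sigma_A$ satisfies \eqref{eq:criterion}, then $A$ is regular. For solutions with $F=0$ and $g=0$, $D^mu$ is moreover uniformly continuous in $x$ on $Q_{1/2}$.
\item Let $\sigma$ be slowly varying. Then every $A$ with $\hat\sigma_A\le\sigma$ is regular if and only if \eqref{eq:criterion} holds.
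\item Let $\varpi$ be slowly varying and nondecreasing, with $\varpi(0+)=0$ and $I(\varpi^2)=\infty$. There is a nonregular $A=A(x)$ such that $\hat\sigma_A$ is a Dini function and $|A(x)-A(y)|\le\varpi(|x-y|)$ for $0<|x-y|\le1$.
\end{enumerate}
The counterexamples in \textnormal{(ii)} and \textnormal{(iii)} are stationary, with $u\in W^m_2(B_1)$. For $d\ge3$ they have $A^{ij}_{kl}=a^{ij}\delta_{kl}$ with $a$ symmetric.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item Corollary \ref{cor} applies under the hypotheses of both main theorems of \cite{DKw}. There $\rho_{A,2}$ and $\rho_{F,2}$ are Dini, and so is the mean oscillation of $D^{m-1}g$ in balls, uniformly in $t$. The last quantity dominates $\hat\sigma_{D^{m-1}g}$. It also bounds $g(t)$ in $W_1^{m-1}(B_1)$ modulo a polynomial of degree $m-1$, and this polynomial is bounded by testing $\Div u=g$.
\item If $\sigma$ is nondecreasing, then $\sigma(r)\log(1/r)\le I(\sigma)$, so \eqref{eq:criterion} is just the Dini condition.
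\item Let $A^{ij}_{kl}=a\delta_{ij}\delta_{kl}$ with $a=1+\varepsilon\sum_{j\ge1}j^{-s}\sin(2^jx_1)$, $s>1$, and $\varepsilon$ small. Then $\hat\sigma_A(r)\lesssim|\log r|^{-s}$ for small $r$. Both $\rho_{A,1}(r)$ and $\rho_{A,2}(r)$ are comparable to $|\log r|^{1/2-s}$, since the $L_1$ and $L_2$ norms of a lacunary series are equivalent \cite[Chapter V]{Zy}. Thus Dini mean oscillation requires $s>3/2$. Our results cover all $s>1$, the whole range in which the series is bounded.
\item Serrin's solutions show that the $L_\infty$ norm in time of $u$ cannot be replaced by an $L_q$ norm with $q<\infty$. For the hypothesis on $g$, see Remark \ref{rem:g}.
\end{enumerate}
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic estimates}

\begin{lemma}\label{lem:chain}
Let $\cI$ be a time interval and $p\in\{1,2\}$. If $(\fint_{\cI}\fint_{B_r(z)}|f-[f]_{z,r}|^p)^{1/p}\le\rho$ for all $z$ on the segment $[x,y]$, then
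\[
\Big(\fint_{\cI}\fint_{B_r(y)}|f-[f]_{x,r}|^p\Big)^{1/p}\le N(d)\Big(1+\frac{|x-y|}{r}\Big)\rho.
\]
\end{lemma}

\begin{proof}
Join $x$ to $y$ in at most $1+|x-y|/r$ steps of length at most $r$. As in \eqref{eq:compare}, consecutive points satisfy $(\fint_{\cI}|[f]_{z,r}-[f]_{z',r}|^p)^{1/p}\le2^{d+1}\rho$. Add these inequalities.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $\zeta\in C_0^\infty(B_{7/8})$ and $f\in L_1(Q_2)$, and set $\zeta f=0$ outside $Q_1$. For $j\ge1$, $s\in[r_j/8,r_j/4]$, and $p\in\{1,2\}$,
\begin{align}
b_j(\zeta f)&\lesssim\sigma_f(s)+r_j\|f\|_{L_1(Q_1)},\label{eq:cut1}\\
\|P_j(\zeta f)\|_\infty&\lesssim\hat\sigma_f(s)+r_j\|f\|_{L_\infty L_1(Q_1)},\label{eq:cut2}\\
o_{p,j}(\zeta f)&\lesssim\rho_{f,p}(r_j)+r_j\|f\|_{L_\infty(Q_1)},\label{eq:cut3}
\end{align}
with constants $N(d)\|\zeta\|_{C^{2d+3}}$. If $[f]_{0,1}\equiv0$, the last term in \eqref{eq:cut3} can be omitted.
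\end{lemma}

\begin{proof}
Write $r=r_j$ and $f^*=1_{Q_1}f$. The three estimates are trivial for $j\le3$, so let $j\ge4$.

Put $h=s/r$ and $\vartheta(\xi)=\fint_{B_1}e^{i\xi\cdot x}dx$. Since $\vartheta\ge\cos1$ for $|\xi|\le1$, the functions
\[
q_l(\xi)=\frac{\psi(\xi)(e^{-ih\xi_l}-1)}{\vartheta(h\xi)\sum_k|e^{ih\xi_k}-1|^2}
\]
are bounded in $C_0^\infty$, uniformly for $h\in[1/8,1/4]$. Comparing symbols gives
\[
\tilde P_jf^*=\sum_lq_l(rD)f_l,\qquad f_l(t,y)=[f^*]_{y+se_l,s}(t)-[f^*]_{y,s}(t).
\]
Let $\cI$ have length $r^2$. For $y\in B_{15/16}$ we have $\fint_{\cI}|f_l(t,y)|\,dt\lesssim\sigma_f(s)$. For all $y$ this average is at most $Nr^{-d-2}\|f^*\|_{L_1}$. The kernel of $q_l(rD)$ has mass $O(r^{d+3})$ outside $B_{1/16}$. Therefore
\[
\sup_{x\in B_{7/8}}\fint_{\cI}|\tilde P_jf^*(t,x)|\,dt\lesssim\sigma_f(s)+r\|f^*\|_{L_1},
\]
and the same bound follows for $b_j(\zeta\tilde P_jf^*)$. The symbols of $P_j$ and $1-\tilde P_j$ have supports at distance at least $1/(6r)$, so
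\[
\|P_j(\zeta(1-\tilde P_j)f^*)(t)\|_\infty\lesssim r^{-d}\|f^*(t)\|_{L_1}\int_{|\xi|\ge1/(6r)}|\hat\zeta|\,d\xi\lesssim r^3\|f^*(t)\|_{L_1}.
\]
Averaging over $\cI$ proves \eqref{eq:cut1}. The same argument at a fixed time proves \eqref{eq:cut2}.

If $B_r(x)$ meets $B_{7/8}$, then $B_r(x)\subset B_1$. So \eqref{eq:cut3} follows from
\begin{equation}\label{eq:split}
\zeta f-\zeta(x)[f]_{x,r}=\zeta\,(f-[f]_{x,r})+(\zeta-\zeta(x))[f]_{x,r}.
\end{equation}
Finally, let $[f]_{0,1}\equiv0$ and $j\ge1$. Cover $B_1$ by $Nr^{-d}$ balls $B_r(y)$ with $y\in B_1$, and apply Lemma \ref{lem:chain} to each. For $(t_0,x)\in Q_1$ this gives
\[
\Big(\fint_{t_0-r^2}^{t_0}|[f]_{x,r}|^p\Big)^{1/p}\le\Big(\fint_{t_0-r^2}^{t_0}\fint_{B_1}|f-[f]_{x,r}|^p\Big)^{1/p}\lesssim r^{-1}\rho_{f,p}(r).
\]
For $j\ge4$, insert this in \eqref{eq:split}. For $j\le3$, it yields $\|f\|_{L_p(Q_1)}\lesssim\rho_{f,p}(r)$, which suffices.
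\end{proof}

\subsection{Kernel estimates for Stokes equations with simple coefficients}
A tensor $\bar A(t)$ that satisfies \eqref{eq:ell} and is independent of $x$ is called \emph{simple}. Set
\[
L(t,\xi)=\Pi(\xi)\big(\bar A^{ij}_{kl}(t)\xi_i\xi_j\big)_{kl}\Pi(\xi)+|\xi|^2(\Id-\Pi(\xi)).
\]
Let $\Gamma(t,s,\xi)$, $t\ge s$, solve $\partial_t\Gamma=-L\Gamma$ with $\Gamma(s,s,\xi)=\Id$. By \eqref{eq:ell}, $L\theta\cdot\theta\ge\nu|\xi|^2|\theta|^2$ for every $\theta\in\R^d$. Hence
\begin{equation}\label{eq:Gamma}
|\Gamma(t,s,\xi)|\le e^{-\nu|\xi|^2(t-s)}.
\end{equation}
For $m\in\{0,1,2\}$ and $H\in(L_1+L_\infty)(\R^d_T)$, define
\begin{gather*}
\cT_jH(t)=\int_{-\infty}^tD^m\Gamma(t,s,D)\PP\Div^{2-m}P_jH(s)\,ds,\\
\cK_j(t,x)=1_{t>0}\,r_j^{-d-2}\Big(1+\frac{|t|^{1/2}+|x|}{r_j}\Big)^{-d-5}.
\end{gather*}
Adding a function of $t$ to $H$ does not change $P_jH$, and so does not change $\cT_jH$.

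\begin{lemma}\label{lem:kernel}
The following estimates hold uniformly in $j$ and in the simple tensor $\bar A$.
\begin{enumerate}
\item If $q_1,q_2$ are homogeneous symbols whose degrees add up to $k$, the kernel of $q_1(D)\Gamma(t,s,D)q_2(D)\tilde P_j$ is bounded by $Nr_j^{2-k}\cK_j(t-s,x)$. The same holds with $P_j$ in place of $\tilde P_j$.
\item $\|\cK_j*|H|\|_\infty\lesssim\langle H\rangle_j$ and $\|\cT_jH\|_\infty\lesssim b_j(H)$.
\item Let $r=r_j$ and $X_0=(t_0,x_0)\in\R^d_T$. Suppose that
\[
\Big(\fint_{Q_r(s,y)}|H|^p\Big)^{1/p}\le M\Big(1+\frac{|y-x_0|}{r}\Big)^2\quad\text{for all }(s,y)\in\R^d_T.
\]
If $p=1$, then $|\cT_jH(X_0)|\lesssim M$. If $p=2$, then for every $n>j$,
\[
\Big(\fint_{Q_r(X_0)}\Big|\sum_{k=j+1}^n\cT_kH\Big|^2\Big)^{1/2}\lesssim M.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By scaling, take $j=0$. Differentiate the equation for $\Gamma$ in $\xi$, and use Duhamel's formula and \eqref{eq:Gamma}. By induction,
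\[
|D_\xi^n\Gamma|\le N_n(1+t-s)^ne^{-\nu(t-s)/16}\quad\text{for }1/4\le|\xi|\le4.
\]
Now integrate by parts in the inverse Fourier transform.

(ii) Cover $\R^d_T$ by cylinders of radius $r_j$ with bounded overlap. Summing over them gives the first bound. The second follows, since $|\cT_jH|\lesssim\cK_j*|P_jH|$ by (i).

(iii) The same covering gives $\cK_j*|H|\lesssim M$ on $\overline{Q_r(X_0)}$, because $\int\cK_j(1+|x|/r)^2\,dx\,dt\lesssim1$. Since $|\cT_jH|\lesssim\cK_j*|H|$, this settles the case $p=1$.

For $p=2$, write $H=H_1+H_2$ with $H_1=1_{Q_{2r}(X_0)}H$. The symbol of $\sum_{k=j+1}^n\cT_k$ is bounded by $N|\xi|^2e^{-\nu|\xi|^2(t-s)}$. By Plancherel's theorem and Young's inequality in $t$, this operator is bounded on $L_2$, uniformly in $j$ and $n$. This handles $H_1$. Next let $X\in Q_r(X_0)$, and let $Y\notin Q_{2r}(X_0)$ be earlier than $X$. Their parabolic distance is at least $r$, so $\cK_k(X-Y)\lesssim8^{j-k}\cK_j(X-Y)$ for $k>j$. Thus $\sum_{k>j}|\cT_kH_2(X)|\lesssim M$.
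\end{proof}

\section{Estimating the decay rate of the dyadic blocks}\label{sec:dyadic}

The next proposition is the core of the argument. For $p=1$, define
\[
\alpha_k(A)=r_k+o_{1,k}(A),\qquad\mu_k=b_k(\Psi)+b_k(H).
\]
For $p=2$, define
\[
\alpha_k(A)=r_k+b_k(A)+o_{2,k}(A)^2,\qquad\mu_k=b_k(\Psi)+b_k(H)+o_{2,k}(A)\big(o_{2,k}(\Psi)+o_{2,k}(H)\big).
\]

\begin{proposition}\label{prop:dyadic}
Let $m\in\{0,1,2\}$, and let $A$ satisfy \eqref{eq:ell} on $\R^{d+1}$. Let $V,\Psi\in L_\infty(\R^d_T)$ and $H\in L_1(\R^d_T)$. Put $Z=V+\Psi$ and $\Lambda=\|V\|_\infty+\|\Psi\|_\infty$. Suppose that
\begin{equation}\label{eq:frozen}
\big\|P_jV-\cT_j\big((A-\bar A)Z+\bar A\Psi+H\big)\big\|_\infty\le Er_j
\end{equation}
for all $j\ge1$ and all simple $\bar A$, where $\cT_j$ is the operator associated with $\bar A$. Then for both $p=1$ and $p=2$,
\begin{equation}\label{eq:dyadic}
\|P_jV\|_\infty\le N(d,\nu)\sum_{k=1}^j2^{k-j}\big(\Lambda\alpha_k(A)+Er_k+\mu_k\big),\qquad j\ge1.
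\end{equation}
\end{proposition}

\begin{proof}
Write $v_j=\|P_jV\|_\infty$ and $e_j=b_j(\Psi)+b_j(H)+Er_j$. Fix $j$ and $x_0\in\mathbb Q^d$. Put $r=r_j$ and $\bar f(t)=[f]_{x_0,r}(t)$ for any $f$. In particular, $\bar A$ is simple. Lemma \ref{lem:chain} gives
\begin{equation}\label{eq:chain}
\Big(\fint_{Q_r(s,y)}|f-\bar f|^q\Big)^{1/q}\lesssim\Big(1+\frac{|y-x_0|}{r}\Big)o_{q,j}(f),\qquad q=1,2.
\end{equation}
The functions in \eqref{eq:frozen} are continuous in $x$, and $P_j(\bar A\Psi)=\bar AP_j\Psi$. By Lemma \ref{lem:kernel}(ii), for a.e. $t_0<T$ and $X_0=(t_0,x_0)$,
\begin{equation}\label{eq:point}
|P_jV(X_0)|\le|\cT_j((A-\bar A)Z)(X_0)|+Ne_j.
\end{equation}
Apply \eqref{eq:chain} and Lemma \ref{lem:kernel}(iii), and take the supremum over $X_0$. We obtain
\begin{equation}\label{eq:linear}
v_j\lesssim\Lambda o_{1,j}(A)+e_j.
\end{equation}
This proves the case $p=1$.

For $p=2$, put $a_j=o_{2,j}(A)$, so that $o_{1,j}(A)\le a_j\lesssim1$. In \eqref{eq:point}, write $Z=\bar Z+(Z-\bar Z)$. Since $P_j((A-\bar A)\bar Z)=(P_jA)\bar Z$, the first part contributes at most $N\Lambda b_j(A)$. For the second part, use the Cauchy--Schwarz inequality, \eqref{eq:chain}, and Lemma \ref{lem:kernel}(iii). This gives
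\begin{equation}\label{eq:quadratic}
v_j\lesssim\Lambda b_j(A)+a_jo_{2,j}(Z)+e_j.
\end{equation}

It remains to estimate $o_{2,j}(Z)$. We decompose $Z=\Psi+S_jV+(V-S_jV)$. First,
\[
o_{2,j}(S_jV)\lesssim r\|DS_jV\|_\infty\lesssim\Lambda r+\sum_{k=1}^j2^{k-j}v_k.
\]
Next, add \eqref{eq:frozen} over the indices $j+1,\dots,n$, keeping the same $\bar A$:
\[
\Big|S_nV-S_jV-\sum_{k=j+1}^n\cT_k\big((A-\bar A)Z+\bar A(\Psi-\bar\Psi)+H-\bar H\big)\Big|\le Er.
\]
We estimate the sum in $L_2(Q_r(X_0))$ by \eqref{eq:chain} and Lemma \ref{lem:kernel}(iii). Since $S_nV\to V$ in $L_{2,\mathrm{loc}}$, we conclude that
\[
o_{2,j}(Z)\lesssim(\Lambda+E)r_j+\Lambda a_j+o_{2,j}(\Psi)+o_{2,j}(H)+\sum_{k=1}^j2^{k-j}v_k.
\]
By \eqref{eq:linear}, $a_jv_k\lesssim\Lambda(a_j^2+a_k^2)+e_k$. Substituting the last two inequalities in \eqref{eq:quadratic} proves \eqref{eq:dyadic}.
\end{proof}

\section{Estimating the localized velocity}\label{sec:local}

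We now work under the hypotheses of Theorem \ref{thm:A} or \ref{thm:B}, with $p=1$ under (H1) and $p=2$ under (H2). By homogeneity we take $K=1$. We also replace $F$ by $F-[F]_{0,1}(t)$. This changes neither the weak formulation nor the moduli of $F$, and at most doubles $\|F\|_{L_1(Q_1)}$.

Fix $\zeta_0\in C_0^\infty(B_{7/8})$ with $0\le\zeta_0\le1$ and $\zeta_0=1$ on $B_{13/16}$. With $\Id=(\delta_{ij}\delta_{kl})$ and $0<\varepsilon<1/16$, set
\[
\tilde A=\Id+1_{(-1,0)}(t)\zeta_0(x)(A-\Id),\qquad A_\varepsilon=\tilde A^\varepsilon.
\]
Both tensors satisfy \eqref{eq:ell} on $\R^{d+1}$. Let
\[
\alpha_k=\alpha_k(\tilde A),\qquad\Theta_k=\int_{r_k/8}^{2r_k}\Theta(r)\frac{dr}{r}.
\]
Since $\rho_{f,p}(r)\lesssim\rho_{f,p}(s)$ for $r\le s\le2r$, Lemma \ref{lem:cut} gives
\begin{equation}\label{eq:alpha}
\alpha_k(A_\varepsilon)\le\alpha_k\lesssim\Theta_k,\qquad\sum_{k\ge1}\Theta_k\le N,\qquad\tau_J:=\sum_{k\ge1}\min\{1,2^{k-J}\}\alpha_k\to0\quad(J\to\infty).
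\end{equation}
The rate at which $\tau_J\to0$ depends only on $d$, $\nu$, and the moduli of $A$.

For $1/2\le R'<R\le3/4$ and $\delta=R-R'$, a \emph{cutoff for $(R',R)$} is a smooth function $\eta=\eta_0(t)\zeta(x)$ with the following properties: $0\le\eta_0,\zeta\le1$, $\eta=1$ on $Q_{R'}$, $\zeta\in C_0^\infty(B_R)$, $\operatorname{supp}\eta_0\subset(-R^2,\infty)$, and derivatives of order $k$ are bounded by $N_k\delta^{-k}$. We fix a cutoff $\eta_*$ for $(1/2,5/8)$. We also use the weak seminorm
\[
\|v\|_*=\esssup_t\,\sup\Big\{\Big|\int v(t)\cdot\varphi\,dx\Big|:\varphi\in C_0^\infty(B_{3/4}),\ \|\varphi\|_{C^2}\le1\Big\}
\]
and the differential operator $\cN=(\Delta-\nabla\Div)\Div^{2-m}$.

\begin{proposition}\label{prop:local}
Let $v$ be a divergence free field on $Q_{3/4}$ with $D^kv\in L_\infty(Q_{3/4})$ for all $k\ge0$ and $\|v\|_*\le N_0$. Suppose that
\begin{equation}\label{eq:v}
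\partial_t\Delta v=\cN G\quad\text{in }Q_{3/4},\qquad G=A_\varepsilon(D^mv+\Phi^\varepsilon)+F^\varepsilon.
\end{equation}
Then $V=\eta_*D^mv$ satisfies
\begin{equation}\label{eq:local}
\|V\|_\infty\le N,\qquad\|P_jV\|_\infty\le N\sum_{k=1}^j2^{k-j}\Theta_k\quad(j\ge1),
\end{equation}
where $N$ depends only on $d$, $\nu$, $N_0$, and the moduli of $A$.
\end{proposition}

In the proof, $n$ denotes an exponent depending only on $d$, and $M(R)=1+\|D^mv\|_{L_\infty(Q_R)}$.

\subsection{Reduction}
On $B_R$, $v(t)$ differs from a polynomial of degree $m-1$ by $O(M(R))$ in $W^m_\infty$. All norms on such polynomials are equivalent, so the bound on $\|v\|_*$ gives
\[
\|v\|_{L_\infty W^m_\infty(Q_R)}\lesssim M(R).
\]
Let $\eta$ be a cutoff for $(R',R)$. On $\R^d_0$, define
\[
V=\eta D^mv,\qquad\Psi=\eta\Phi^\varepsilon,\qquad H=\eta F^\varepsilon,\qquad Z=V+\Psi.
\]
Then $\eta G=A_\varepsilon Z+H$. The function $\zeta f^\varepsilon$ is an average of translates of $\zeta(\cdot+y)f$ with $|y|\le\varepsilon$. Hence the bounds of Lemma \ref{lem:cut} hold for $\zeta f^\varepsilon$ in terms of the moduli of $f$. In particular,
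\begin{equation}\label{eq:mu}
\mu_k\lesssim\delta^{-n}\Theta_k,\qquad b_k(cG)\lesssim\delta^{-n}M(R),
\end{equation}
where $c$ is any spatial derivative of $\eta$ of order at most four.

We claim that \eqref{eq:frozen} holds for the tensor $A_\varepsilon$ with $E\lesssim E_0:=\delta^{-n}M(R)$. To see this, introduce the divergence free field
\[
z_j=\PP\Delta^{-1}P_j(\eta\Delta v).
\]
We have the identities
\[
\eta\Delta v=\Delta(\eta v)-2D_i(vD_i\eta)+v\Delta\eta,\qquad\PP(\eta v)=\eta v-\nabla\Delta^{-1}(v\cdot\nabla\eta).
\]
Thus $z_j-P_j(\eta v)$ is a sum of multipliers of degree $-1$ or $-2$ applied to terms $P_j(cv)$, and $\|P_j(cv)\|_\infty\lesssim E_0r_j^m$. Also, $D^m(\eta v)-V$ is Lipschitz in $x$ with constant $NE_0$. Consequently
\begin{equation}\label{eq:zj}
\|D^mz_j-P_jV\|_\infty\lesssim E_0r_j.
\end{equation}
The same computation with $\partial_t\eta$ in place of $\eta$ gives $\|\PP\Delta^{-1}P_j(\partial_t\eta\,\Delta v)\|_\infty\lesssim E_0r_j^m$.

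Since $\PP\Delta^{-1}\cN=\PP\Div^{2-m}$, equation \eqref{eq:v} yields
\[
\partial_tz_j=\PP\Div^{2-m}P_j(A_\varepsilon Z+H)+\mathcal R_j,\qquad \mathcal R_j=\PP\Delta^{-1}P_j\big(\partial_t\eta\,\Delta v+\eta\cN G-\cN(\eta G)\big).
\]
The commutator $\eta\cN G-\cN(\eta G)$ is a sum of derivatives of order at most $3-m$ of terms $cG$. So $\langle\mathcal R_j\rangle_j\lesssim E_0r_j^{m-1}$ by \eqref{eq:mu}.

For a simple $\bar A$, we have $L(t,D)z_j=-\PP\Div^{2-m}(\bar AD^mz_j)$. Therefore
\[
\partial_tz_j+L(t,D)z_j=\PP\Div^{2-m}P_j\big((A_\varepsilon-\bar A)Z+\bar A\Psi+H\big)+\mathcal R_j',
\]
where $\mathcal R_j'=\mathcal R_j+\PP\Div^{2-m}\bar A(P_jV-D^mz_j)$. Here $\mathcal R_j'=\tilde P_j\mathcal R_j'$, and $\langle\mathcal R_j'\rangle_j\lesssim E_0r_j^{m-1}$ by \eqref{eq:zj}. The field $z_j$ is absolutely continuous in $t$ with values in $L_2$, and vanishes for $t\le-R^2$. Duhamel's formula and Lemma \ref{lem:kernel}(i),(ii) now give
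\[
\big\|D^mz_j-\cT_j\big((A_\varepsilon-\bar A)Z+\bar A\Psi+H\big)\big\|_\infty\lesssim r_j^{2-m}\langle\mathcal R_j'\rangle_j\lesssim E_0r_j.
\]
Together with \eqref{eq:zj}, this proves the claim.

\subsection{Proof of Proposition \ref{prop:local}}
Proposition \ref{prop:dyadic}, \eqref{eq:alpha}, and \eqref{eq:mu} give
\begin{equation}\label{eq:pre}
\|P_j(\eta D^mv)\|_\infty\lesssim\sum_{k=1}^j2^{k-j}\big[(\alpha_k+\delta^{-n}r_k)M(R)+\delta^{-n}\Theta_k\big].
\end{equation}
Integration by parts shows that $\|S_J(\eta D^mv)\|_\infty\lesssim\delta^{-n}2^{(d+4)J}\|v\|_*$ for $J\ge1$. Adding \eqref{eq:pre} over $j>J$, we get
\[
M(R')\le N\big(\tau_J+\delta^{-n}2^{-J/2}\big)M(R)+N\delta^{-n}2^{(d+4)J}.
\]
Take the least $J$ for which the factor in front of $M(R)$ is at most $1/2$. Then $2^J\lesssim\delta^{-2n}$, and so, with $n'=n'(d)$,
\[
M(R')\le\tfrac12M(R)+N(R-R')^{-n'}.
\]
Iterate along $R_i=3/4-q^i/8$, $i\ge0$, where $q\in(0,1)$ satisfies $q^{n'}>1/2$. Since $M(3/4)<\infty$, we obtain $M(5/8)\le N$. Now \eqref{eq:pre} with $\eta=\eta_*$ proves \eqref{eq:local}.\qed

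\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
We keep the normalization of Section \ref{sec:local}. Appendix \ref{app:B} provides fields $v_\varepsilon$ that satisfy the hypotheses of Proposition \ref{prop:local} with $N_0=N_0(d)$ and converge to $u-\nabla\phi$ in distributions on $Q_{3/4}$. Bounds in $L_\infty$ pass to this limit. Hence \eqref{eq:local} holds for $V=\eta_*(D^mu-\Phi)$, which gives the bound on $D^mu$.

The series $V=S_0V+\sum_{j\ge1}P_jV$ converges in $L_\infty$. For a.e. $t$ and $h=|x-y|\le1$, it follows that
\begin{align*}
|V(t,x)-V(t,y)|&\lesssim h+\sum_{j\ge1}\min\{1,h/r_j\}\sum_{k=1}^j2^{k-j}\Theta_k\\
&\lesssim h+\sum_{k\ge1}\min\{1,(h/r_k)^\beta\}\Theta_k\lesssim\Omega_\beta(h).
\end{align*}
Here we used $\beta<1$ and $\Theta(r)\ge r$. Since $\eta_*=1$ on $Q_{1/2}$, the proof is complete.
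\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $K$ and $\Theta$ be as in the corollary, and define $\Theta_j$ as before. We first check that $\|P_jD^{m-1}(\zeta_0g)\|_\infty\lesssim\Theta_j$. For $m=1$ this is \eqref{eq:cut2}. For $m=2$, apply \eqref{eq:cut2} to $Dg$ with a larger cutoff and sum over $j$. This shows that $g\nabla\zeta_0$ is Lipschitz in $x$ with constant $NK$, and \eqref{eq:cut2} handles the remaining term $\zeta_0Dg$.

Let $\phi=\Delta^{-1}(\zeta_0g)$ be the Newtonian potential for $t\in(-1,0)$, and $\phi=0$ for other $t$. Then $\|P_j\Phi\|_\infty\lesssim\Theta_j$ and $\|S_0\Phi\|_\infty\lesssim K$. Hence $\|\phi\|_{L_\infty W^{m+1}_\infty(Q_2)}\lesssim K$, and $\Phi$ has modulus of continuity $N\Omega_\beta$ in $x$. The divergence theorem applied to $P_j\Phi=\Div\nabla\Delta^{-1}P_j\Phi$ gives $|[P_j\Phi]_{x,r}|\lesssim(r_j/r)\Theta_j$. Therefore
\[
\sigma_\Phi(r)\lesssim Kr+\sum_{j\ge1}\min\{r/r_j,r_j/r\}\Theta_j.
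\]
It follows that $I(\sigma_\Phi)\lesssim K$ and $\int_0^1\min\{1,(h/r)^\beta\}\sigma_\Phi\,dr/r\lesssim\Omega_\beta(h)$. Since $\Delta\phi=g$ in $Q_{3/4}$, we may apply Theorem \ref{thm:A} or \ref{thm:B}, rescaled, in each cylinder $Q_{1/8}(X_0)$ with $X_0\in\overline{Q_{1/2}}$. A covering argument finishes the proof.
\end{proof}

\begin{remark}\label{rem:g}
For the tensors \eqref{eq:special}, $\sigma_\Phi$ can be deleted from the hypotheses and from $K$ and $\Theta$. Indeed, it was used only to bound $\cT_j(\bar A\Psi)$ in \eqref{eq:point}, where $\bar A$ is an average of $A_\varepsilon$. For these tensors $\Div^{2-m}\bar AD^m$ maps gradients to gradients, so $\cT_j(\bar AD^m\nabla(\eta\phi^\varepsilon))=0$. The difference $\Psi-D^m\nabla(\eta\phi^\varepsilon)$ is Lipschitz in $x$, and thus $|\cT_j(\bar A\Psi)|\lesssim\delta^{-n}r_j$.

Under (H1), the only assumption on $g$ is then \eqref{eq:data}. The boundedness of $\Phi$ cannot be dropped, since $u=\nabla\phi$ is a solution when $A=\Id$ and $F=0$.
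\end{remark}

\begin{remark}
Let $\omega=\nabla\times u$. In both theorems, $D^{m-1}\omega$ is continuous in $(t,x)$ on $Q_{1/2}$. Indeed, taking the curl of the equation shows that $S_j(\eta_*D^{m-1}\omega)$ has time derivative in $L_1L_\infty$, so it is continuous. These functions converge uniformly by \eqref{eq:local}, because $\nabla\times\nabla\phi=0$.

If $A,F,D^{m-1}g\in C^\alpha_x$, then Corollary \ref{cor} with $\beta>\alpha$ gives $D^mu\in C^\alpha_x(Q_{1/2})$. This extends the spatial Schauder estimates for the velocity in \cite{DKw,DL,DLW} to all tensors satisfying \eqref{eq:ell}.
\end{remark}

\section{Proof of Theorem \ref{thm:C}}\label{sec:sharp}

We begin with scalar equations in the plane. Separation of variables is the usual source of such examples; see \cite{EM,JMV}. The additional feature here is a rapidly oscillating function $\gamma$, which acts on the solution through $\gamma^2$. Let $(r,\theta)$ be polar coordinates, with frame $e_r,e_\theta$.

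\begin{lemma}\label{lem:plane}
Let $\lambda,\gamma\in C(0,\infty)$ satisfy $0\le\lambda\le1/10$, $|\gamma|\le1/10$, and
\begin{equation}\label{eq:blow}
\int_0^1(\lambda+\gamma^2)\frac{dr}{r}=\infty,\qquad\sup_{0<s<1}\Big|\int_s^1\gamma\,\frac{dr}{r}\Big|<\infty.
\end{equation}
Define
\begin{align*}
a_1&=\Id+\gamma(r)(e_r\otimes e_\theta+e_\theta\otimes e_r)-\lambda(r)e_\theta\otimes e_\theta,\\
a_2&=\Id+\gamma(r)(e_r\otimes e_r+2e_\theta\otimes e_\theta)-\lambda(r)e_\theta\otimes e_\theta.
\end{align*}
There are $w_m\in W^m_2(B_1)$, $m=1,2$, with $\Div(a_1\nabla w_1)=0$ and $a_2^{ij}D_{ij}w_2=0$, such that $D^mw_m$ is unbounded in every neighborhood of the origin.
\end{lemma}

\begin{proof}
Primes denote derivatives in $\tau=\log r\in(-\infty,0]$. The first equation becomes
\[
(\partial_\tau+\gamma\partial_\theta)^2w+(1-q)\partial_\theta^2w=0,\qquad q=\lambda+\gamma^2.
\]
It is solved by $w_1=h(\tau)\cos(\theta-\int_0^\tau\gamma)$ if $h''=(1-q)h$. For $h=\exp\int_0^\tau y$, this means $y'=1-q-y^2$. The interval $[1/2,1]$ is forward invariant for this equation. Starting at $\tau=-n$ and passing to a limit along a subsequence, we get a solution $y:(-\infty,0]\to[1/2,1]$.

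Then $|w_1|\le r^{1/2}$ and $|Dw_1|\lesssim r^{-1/2}$. So $w_1\in W^1_2(B_1)$, and the equation holds across the origin. Since $2(1-y)\ge1-y^2=q+y'$,
\[
2\log\frac hr=2\int_\tau^0(1-y)\ge\int_\tau^0q-1\to\infty\quad\text{as }\tau\to-\infty.
\]
Hence $w_1$ is not Lipschitz at the origin.

For the second equation take $w_2=h(\tau)\cos2\theta$, again with $h=\exp\int_0^\tau y$. The equation reads $(1+\gamma)(h''-h')+(1+2\gamma-\lambda)(h'-4h)=0$, that is,
\[
y'=4-y^2-q(4-y),\qquad q=\frac{\lambda-\gamma}{1+\gamma}=\frac{\lambda+\gamma^2}{1+\gamma}-\gamma.
\]
As $|q|\le2/9$, the interval $[3/2,5/2]$ is forward invariant, and we obtain $y:(-\infty,0]\to[3/2,5/2]$. Then $|D^kw_2|\lesssim r^{3/2-k}$ for $k\le2$. So $w_2\in W^2_2(B_1)$, and $w_2$ and $Dw_2$ vanish at the origin. Moreover,
\[
2(2-y)=\frac{4-y^2+3(2-y)^2}{4-y}\ge q+\frac{y'}{4-y}.
\]
By \eqref{eq:blow}, $2\log(h/r^2)\ge\int_\tau^0q-N\to\infty$. Hence $D^2w_2$ is unbounded near the origin.
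\end{proof}

\begin{lemma}\label{lem:example}
Let $d\ge2$, $m\in\{1,2\}$, and $0\le c_j\le1$ with $\sum_{j\ge1}(c_j+jc_j^2)=\infty$. For every small $\varepsilon>0$ there is a nonregular $A=A(x)$ with
\begin{equation}\label{eq:example}
\hat\sigma_A(r)\le N\varepsilon\sum_jc_j\min\Big\{\frac r{r_j},\frac{r_j}r\Big\},\qquad|A(x)-A(y)|\le N\varepsilon\sum_jc_j\min\Big\{1,\frac{|x-y|}{r_j}\Big\},
\end{equation}
where $N=N(d)$. It has the properties listed at the end of Theorem \ref{thm:C}.
\end{lemma}

\begin{proof}
\emph{Step 1: choice of $\lambda$ and $\gamma$.} If $\sum c_j=\infty$, take $\gamma=0$ and $\lambda=\varepsilon\sum c_j\chi_1(2^jr)$, where $\chi_1\in C_0^\infty(1,2)$ is nonzero and $0\le\chi_1\le1$. Then \eqref{eq:blow} is clear.

Otherwise $\sum c_j<\infty$ and $\sum jc_j^2=\infty$. Take $\lambda=0$ and $\gamma=\varepsilon\sum c_j\sin(2^jr)$. The second condition in \eqref{eq:blow} holds because the sine integral is bounded. For the first, note that
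\[
G_{jk}(s):=\int_0^s\sin(2^jr)\sin(2^kr)\frac{dr}{r}=\frac12\int_{|2^j-2^k|s}^{(2^j+2^k)s}\frac{1-\cos t}{t}\,dt.
\]
Thus $0\le G_{jk}\le\log3$ for $j\ne k$, while $G_{jj}(1)\gtrsim j$. By monotone convergence, as $s\to0$,
\[
\varepsilon^{-2}\int_s^1\gamma^2\frac{dr}{r}\ge\sum_jc_j^2\big(G_{jj}(1)-G_{jj}(s)\big)-\Big(\sum_jc_j\Big)^2\log3\to\infty.
\]
So Lemma \ref{lem:plane} applies in both cases when $\varepsilon$ is small.

\emph{Step 2: the Stokes solutions.} Write $x'=(x_1,x_2)$. For $d\ge3$, take $a=a_m(x')\oplus\Id$ and $A^{ij}_{kl}=a^{ij}\delta_{kl}$. The shear flow $u=w_m(x')e_3$ is a solution with $\pi=0$.

For $d=2$, let $\mathsf J$ be the rotation by $\pi/2$. If $m=1$, take
\[
A^{ij}_{kl}=\mathsf J_{ki}a_2^{jn}\mathsf J_{ln},\qquad u=\mathsf J\nabla w_2.
\]
Then $ADu=(a_2^{jn}D_{jn}w_2)\mathsf J=0$. If $m=2$, choose $f\in W^3_2(B_1)$ with $\Delta f=w_1$, and take
\[
A^{ij}_{kl}=\mathsf J_{kn}a_1^{ni}\mathsf J_{lj},\qquad u=\mathsf J\nabla f.
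\]
Then $AD^2u=\mathsf Ja_1\nabla w_1$ is curl free, and hence is a gradient. In both cases, for $\theta\perp\xi$, the form in \eqref{eq:ell} equals $|\theta|^2a\xi\cdot\xi$ with $a=a_2$ or $a=a_1$. So \eqref{eq:ell} holds. In all cases $u\in W^m_2(B_1)$ is divergence free and $D^mu$ is unbounded near the origin.

\emph{Step 3: the moduli.} In all cases $A=A_0+\varepsilon\sum c_jB(2^jx')$ with $A_0$ constant. Each entry of $B$ is $\chi_1(r)e(\theta)$ or $\sin r\,e(\theta)$, where $e$ is a trigonometric polynomial. Hence $B$ is bounded and Lipschitz. We also have $\chi_1(r)\le2/r$ and
\[
\sin r\,e(\theta)=-\Div\big(\cos r\,e(\theta)e_r\big)+r^{-1}\cos r\,e(\theta).
\]
The divergence theorem gives $|[B]_{x,R}|\lesssim R^{-1}+\fint_{B_R(x)}|y'|^{-1}dy\lesssim R^{-1}$ for every ball in $\R^d$. So averages of $B$ over balls of radius $R$ with centers at distance at most $R$ differ by at most $N\min\{R,1/R\}$. Scaling and summing proves \eqref{eq:example}.
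\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(i) Put $s_j=r_j+\inf_{[r_j/8,r_j/4]}\hat\sigma_A$. Then $\sum(s_j+js_j^2)<\infty$, and $\|P_j\tilde A\|_\infty\lesssim s_j$ by \eqref{eq:cut2}. Choose a Schwartz function $\varrho$ with $|\varrho|\ge1$ on $B_1$ and Fourier support in $B_{1/2}$. For fixed $t$ and $x_0$, the functions $\varrho((x-x_0)/r_j)P_k\tilde A$, $k>j$, have Fourier supports with bounded overlap. Plancherel's theorem gives
\[
\fint_{B_{r_j}(x_0)}|\tilde A-S_j\tilde A|^2dx\lesssim\sum_{k>j}s_k^2.
\]
Estimating the oscillation of $S_j\tilde A$ by its gradient, we find
\[
\sum_{j\ge1}o_{2,j}(\tilde A)^2\lesssim\sum_{j\ge1}\Big(r_j^2+\sum_{k=1}^j2^{k-j}s_k^2+\sum_{k>j}s_k^2\Big)\lesssim1+\sum_{k\ge1}ks_k^2<\infty.
\]
Since $A=\tilde A$ on $Q_{3/4}$, (H2) holds after rescaling in each $Q_{1/8}(X_0)$ with $X_0\in\overline{Q_{1/2}}$. Apply Theorem \ref{thm:A} or \ref{thm:B} with $\phi=0$.

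(ii) Sufficiency follows from (i). If \eqref{eq:criterion} fails, apply Lemma \ref{lem:example} with $c_j=\sigma(r_j)$. Since $\sigma$ is slowly varying, \eqref{eq:example} gives $\hat\sigma_A\le N(d,\kappa)\varepsilon\sigma\le\sigma$ for small $\varepsilon$.

(iii) For $l\ge0$, consider the finite set $E_l=\{j\ge1:2^{-l-1}<\varpi(r_j)\le2^{-l}\}$. Put $c_j=\varpi(r_j)$ if $j$ is the largest element of some $E_l$, and $c_j=0$ otherwise. A nonempty $E_l$ has at most $\max E_l$ elements. Hence
\[
\sum_jjc_j^2\ge\frac14\sum_j\varpi(r_j)^2=\infty,\qquad\sum_{k\ge j}c_k\le4\varpi(r_j).
\]
Slow variation also gives $\sum_{k\le j}2^{k-j}c_k\lesssim\varpi(r_j)$. The tensor from Lemma \ref{lem:example} therefore satisfies $I(\hat\sigma_A)\lesssim\sum c_j<\infty$ and $|A(x)-A(y)|\le N\varepsilon\varpi(|x-y|)$. Take $\varepsilon$ small.
\end{proof}

\begin{remark}
The Dini condition on $\sigma_A$ cannot be removed from (H2) either. For $c_j=1/j$, the terms $B(2^jx')$ have disjoint supports. So the nonregular tensor in Lemma \ref{lem:example} has the square-Dini modulus of continuity $N/\log(2/r)$. This example is of the same type as those in \cite{EM,JMV}.
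\end{remark}

\appendix

\section{Solvability of Stokes equations with smooth coefficients}\label{app:A}

\begin{lemma}\label{lem:solve}
Let $m\in\{0,1,2\}$, and let $A$ satisfy \eqref{eq:ell} and have bounded spatial derivatives of all orders. Suppose that $w_0\in W_2^k(\R^d)$ and $h\in L_1(a,b;W^k_2(\R^d))$ for all $k$, and that $\Div w_0=0$. Then there is a divergence free $w$, absolutely continuous on $[a,b]$ with values in every $W^k_2(\R^d)$, such that
\[
\partial_tw=\PP\big(\Div^{2-m}(AD^mw)+h\big),\qquad w(a)=w_0.
\]
\end{lemma}

\begin{proof}
Split $\theta$ into its parts orthogonal and parallel to $\xi$. Young's inequality shows that, for large $c=c(d,\nu)$, the tensor $A^{ij}_{kl}+c\delta_{ik}\delta_{jl}$ satisfies the Legendre--Hadamard condition for all $\xi$ and $\theta$. The added operator $c\nabla\Div$ vanishes on divergence free fields. So G\aa rding's inequality, applied to the derivatives of $w$, and interpolation give
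\[
\big(\Div^{2-m}(AD^mw),w\big)_{W^k_2}\le N(k,A)\|w\|_{W^k_2}^2
\]
for divergence free $w\in W_2^{k+2}$. Project the equation onto the divergence free fields with Fourier support in $B_n$. This is a linear ordinary differential equation in $L_2$. Its solutions are bounded in every $L_\infty W_2^k$, uniformly in $n$, and a weak-$*$ limit is the required solution.
\end{proof}

In the next lemma we use the notation of Section \ref{sec:local}.

\begin{lemma}\label{lem:dual}
Let $m\in\{1,2\}$ and $H\in L_1(-1,0;L_1\cap W_2^k(\R^d))$ for all $k$. Let $w$ be given by Lemma \ref{lem:solve} on $[-1,0]$, with coefficients $A_\varepsilon$, $w_0=0$, and $h=\Div^{2-m}H$. Then $\|w\|_*\le N\|H\|_{L_1}$, with $N$ independent of $\varepsilon$.
\end{lemma}

\begin{proof}
Fix $t_1\in(-1,0)$ and $\varphi\in C_0^\infty(B_{3/4})$ with $\|\varphi\|_{C^2}\le1$. Put $m'=2-m\in\{0,1\}$ and $(A^*)^{ij}_{kl}(t,x)=(A_\varepsilon)^{ji}_{lk}(t_1-t,x)$. Then $\alpha_k(A^*)\le\alpha_k$. By Lemma \ref{lem:solve}, we can solve
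\[
\partial_tz=\PP\Div^{2-m'}(A^*D^{m'}z)\quad\text{on }[0,1],\qquad z(0)=\PP\varphi.
\]
Let $V=1_{t>0}D^{m'}z$ and $\Lambda(T)=\|V\|_{L_\infty(\R^d_T)}<\infty$ for $T\le1$. Differentiating $\int w(t)\cdot z(t_1-t)\,dx$ in $t$ gives
\[
\Big|\int w(t_1)\cdot\varphi\,dx\Big|\le\|H\|_{L_1}\Lambda(1).
\]
It remains to show that $\Lambda(1)\le N$.

For every simple $\bar A$ and $t>0$, Duhamel's formula gives
\[
P_jV=\cT_j((A^*-\bar A)V)+D^{m'}\Gamma(t,0,D)\PP P_j\varphi,
\]
where $\cT_j$ is defined with $m'$ in place of $m$. By Lemma \ref{lem:kernel}(i), the last term is bounded by $Nr_j^{-m'}\|P_j\varphi\|_\infty\le Nr_j$. Proposition \ref{prop:dyadic}, applied on $\R^d_T$ with zero data and $E=N$, yields
\[
\sum_{j>J}\|P_jV\|_{L_\infty(\R^d_T)}\le N\tau_J\Lambda(T)+N.
\]
Fix $J$ so that $N\tau_J\le1/2$. The multiplier $D^{m'}\PP\Div^{2-m'}$ is homogeneous of degree two. Its composition with $S_J$ therefore has a kernel of $L_1$ norm at most $N\sum_{j\le J}4^j$. Also $\|S_JD^{m'}\PP\varphi\|_\infty\le N_J\|\varphi\|_{L_2}$. Integrating the equation for $S_JV$, we obtain
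\[
\Lambda(T)\le\tfrac12\Lambda(T)+N+N\int_0^T\Lambda(t)\,dt.
\]
Gronwall's inequality completes the proof.
\end{proof}

\section{Approximation argument}\label{app:B}

We construct the fields $v_\varepsilon$ used in Section \ref{sec:proof}. Removing the mollification commutator by a whole-space solution is the device of \cite[Appendix B]{DKw}. Here the commutator is small only in $L_1$, so we estimate the correction by duality. Duality was used for elliptic equations with merely integrable derivatives by Brezis \cite{Br} and in \cite{EM}.

Let $v=u-\nabla\phi$, which is divergence free in $Q_1$. Testing the equation with the divergence free fields $(\Delta-\nabla\Div)\varphi$, $\varphi\in C_0^\infty(Q_1)$, gives
\[
\partial_t\Delta v=\cN(AD^mu+F)\quad\text{in }Q_1.
\]
Put $Y=1_{Q_1}D^mu$ and $H_\varepsilon=(\tilde AY)^\varepsilon-A_\varepsilon Y^\varepsilon$. Then $H_\varepsilon\in L_1(-1,0;L_1\cap W_2^k)$ for all $k$. Since $Y\in L_1$ and $A_\varepsilon\to\tilde A$ boundedly a.e., we have $H_\varepsilon\to0$ in $L_1$. In $Q_{3/4}$,
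\[
\partial_t\Delta v^\varepsilon=\cN\big(A_\varepsilon(D^mv^\varepsilon+\Phi^\varepsilon)+F^\varepsilon+H_\varepsilon\big).
\]

Let $w_\varepsilon$ be the solution in Lemma \ref{lem:dual} with $H=H_\varepsilon$, so that $\|w_\varepsilon\|_*\to0$. Since $\Delta\PP=\Delta-\nabla\Div$, it satisfies $\partial_t\Delta w_\varepsilon=\cN(A_\varepsilon D^mw_\varepsilon+H_\varepsilon)$. Hence $v_\varepsilon=v^\varepsilon-w_\varepsilon$ is divergence free and solves \eqref{eq:v}. All its spatial derivatives are bounded on $Q_{3/4}$, because $v\in L_\infty L_1(Q_1)$ and $w_\varepsilon\in L_\infty W_2^k$ for every $k$. Finally, $\|v_\varepsilon\|_*\le N_0(d)$ for small $\varepsilon$, and $v_\varepsilon\to v$ in distributions on $Q_{3/4}$, as required.

\end{document}
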